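\documentclass[12pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,setspace}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Equilibrium Fees and the Optimal Block Reward\\ in the Bitcoin Market: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\citet{KN} characterize the equilibrium of a dynamic Bitcoin market with strategic users and miners, and show that the efficient block reward is positive. We give short, self-contained proofs of both results. After rescaling, a user's payoff is linear in the probability that no block has arrived, so one envelope argument determines the bids for any mining schedule. Measuring time backward from the start of mining reduces the equilibrium to an equation with a visibly increasing left-hand side. The block reward is positive because every user has the option of bidding zero. The proof avoids a monotonicity claim in the original argument that fails when only some miners are committed, and it extends the welfare result to that case.
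\end{abstract}

{\small
\noindent\textbf{JEL Codes:} D44, G20, L86

\noindent\textbf{Keywords:} Bitcoin, Transaction Fees, Block Reward, Pay-as-Bid Auction, Envelope Theorem
}

\section{Introduction}

When buyers name their own price for priority and sellers are free to stay idle, the supply in an auction depends on the bids it attracts. Bitcoin is a leading case. Its users offer fees for space in the next block, and its miners run their machines only if the pending fees and the block reward cover the cost. Idle miners in turn make block space scarcer, which changes what users offer.

\citet{KN}, henceforth KN, build a continuous-time model of this feedback. Their central theorem gives an equilibrium in closed form, in which bids rise with congestion and miners start at a threshold time. It is the only equilibrium whenever a positive mass of miners is committed to operating (KN, Theorem~4). From it they derive their policy conclusion: miners who are paid only in fees start too late, and exactly one block reward, a positive one, makes them start at the efficient time (KN, Theorem~7).\footnote{Numbering refers to the February 2025 arXiv version of KN.}

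The original proof has several layers. It establishes five qualitative properties of bids by separate deviation arguments, derives a differential equation, and checks global optimality through a three-case formula for the winning probability. It then uses a comparative statics theorem to find the threshold. The welfare result rests on a further explicit solution for the bids.

In this paper, we replace these layers with three observations. First, let $S(t)$ be the probability that no block has arrived by time $t$. Multiplied by $S(t)$, the payoff of a user arriving at $t$ is that of a buyer with value $S(t)$ choosing from a fixed menu. One pair of incentive inequalities then determines the bids for every mining schedule at once. We need no separate arguments for continuity, for the absence of ties, or for the limit of the bids, and global optimality follows from the sign of a single product.

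Second, the rate at which users raise their bids depends only on the time left until mining starts. If we index users by this remaining time, the threshold enters the fee revenue only as the upper limit of an integral of a positive function. Existence and uniqueness follow immediately. This step also repairs the original proof, whose comparative statics theorem fails when committed and strategic miners coexist (Remark~\ref{rem:gap}).

Third, nobody bids more than the probability with which a zero bid would lose. Summing this bound over the waiting users gives exactly the quantity that the planner equates with the cost of a block. Fees therefore fall short of that cost at the efficient time. KN carry out the welfare analysis without committed miners, and our argument allows any share of them below one.

\subsection{Institutional Detail}

Three features of Bitcoin matter here. Blocks are found at random times, at a rate proportional to the computing power in use. A block has limited capacity, so its producer fills it with the requests that offer the highest fees. The producer also receives newly issued coins, called the block reward, which the protocol reduces toward zero on a fixed schedule.

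\subsection{Related Literature}

The model, the equilibrium formula, and the two main statements are due to KN, and we know of no proof other than theirs. We keep their reasoning for why miners use a threshold and their differentiation of the welfare function. Our first observation brings the model within reach of the standard incentive-compatibility argument of \citet{Myerson}; see also \citet{MS}. That technique is not new, and we write out the few lines of it that we need.

\citet{EOB}, \citet{HLM}, and \citet{SK} study fee competition among users who do not condition on the current backlog. \citet{CKWN} point out that miners may idle when fees are their main income, and \citet{TE}, \citet{KS}, and \citet{KA} analyze this mining gap with exogenous fees. We use no result from these papers.

\section{User Competition}

We first solve the users' problem for an arbitrary mining schedule. Section~\ref{sec:eo} lets the miners choose the schedule.

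\subsection{Model}

Time is $t\in\mathbb R_+=[0,\infty)$, and the pool of requests is empty at time $0$. Users arrive at unit rate. Each submits one irrevocable bid $b\ge 0$ and obtains $1-b$ if the first block includes her request, and $0$ otherwise. A \emph{bid function} is a measurable map $\beta:\mathbb R_+\to\mathbb R_+$ from arrival times to bids.

Of a unit mass of miners, a share $\eta\in[0,1]$ is \emph{committed} and always operates. The others follow a measurable \emph{operation function} $\sigma:\mathbb R_+\to\{0,1\}$, where $1$ means operating. Given $\lambda>0$, the block arrival rate and the probability of no block by time $t$ are
\[
a(t)=\lambda\bigl(\eta+(1-\eta)\sigma(t)\bigr),
\qquad
S(t)=\exp\Bigl(-\int_0^t a(s)\,ds\Bigr).
\]
The function $S$ is Lipschitz, with $S'=-aS$ almost everywhere. We write $S(\infty)$ for its limit.

A block holds the highest bids up to a mass $K>0$. Formally, with $|\cdot|$ denoting Lebesgue measure and $\inf\emptyset=\infty$, let
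\[
L(t,b)=\bigl|\{s\in[0,t]:\beta(s)\ge b\}\bigr|,
\qquad
\bar t(b)=\inf\{t:L(t,b)\ge K\}.
\]
A bid $b$ is included if the block comes before the \emph{deadline} $\bar t(b)$. For a user arriving at time $t$, this has probability
\[
\pi(t,b)=\bigl[1-S(\bar t(b))/S(t)\bigr]^+,
\]
where $[x]^+=\max\{x,0\}$. Every bid is at least zero, so $\bar t(0)=K$.

\subsection{Equilibrium}

\subsubsection{Definition}

\begin{defn}
Given $\sigma$, a bid function $\beta$ satisfies \emph{user optimality} if, for every $t$, the bid $\beta(t)$ maximizes $(1-b)\pi(t,b)$ over $b\ge0$.
\end{defn}

\subsubsection{Characterization}

Let $D(t)=S(t)-S(t+K)$. When $D$ is positive, define
\begin{equation}\label{eq:h}
h(t)=\frac{a(t+K)S(t+K)}{D(t)}
=\frac{a(t+K)}{\exp\bigl(\int_t^{t+K}a\bigr)-1},
\qquad
\beta_\sigma(t)=1-\exp\Bigl(-\int_0^t h\Bigr).
\end{equation}

\begin{thm}\label{thm:users}
Fix an operation function $\sigma$.
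\begin{enumerate}[(i)]
\item Suppose that $\eta>0$, or that $\sigma=1$ on $(t^*,\infty)$ for some $t^*<K$. Then $\beta_\sigma$ is a continuous increasing bijection from $\mathbb R_+$ onto $[0,1)$, and it satisfies user optimality.
\item If $\eta>0$, no other bid function satisfies user optimality.
\end{enumerate}
\end{thm}

All proofs are in Appendix~\ref{sec:proofs}. To see the idea, multiply the payoff by $S(t)$. Wherever it is positive, it becomes
\[
(1-b)\,S(t)-(1-b)\,S(\bar t(b)).
\]
This is the payoff of a buyer with value $S(t)$ who buys the quantity $1-b$ at a price that does not depend on $t$. Later users have lower values and buy less, which means that they bid more. The envelope formula then pins down the bids.

The properties of bids listed in KN's Theorems~1 and~3 are now consequences of the formula. Setting $\eta=1$ gives their Theorem~2.

\section{Endogenous Operation}\label{sec:eo}

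\subsection{Model}

Operating costs $c\ge0$ per unit of time and per unit mass of miners. A block found at time $t$ pays the block reward $y\ge0$ and the total $M(t;\beta)$ of the bids it includes. We need $M$ only for strictly increasing $\beta$. In that case the block takes the latest arrivals, so\footnote{This is the expression that KN use in their proofs. The domain of integration in their displayed definition of $M$ is misprinted.}
\begin{equation}\label{eq:M}
M(t;\beta)=\int_{[t-K]^+}^{t}\beta(s)\,ds.
\end{equation}

\subsection{Equilibrium}

\subsubsection{Definition}

\begin{defn}
A pair $(\beta,\sigma)$ is an \emph{equilibrium} if it satisfies user optimality and \emph{miner optimality}: for every $t$, the choice $\sigma(t)$ maximizes $x\bigl(\lambda(M(t;\beta)+y)-c\bigr)$ over $x\in\{0,1\}$.
\end{defn}

We say that $\sigma$ has \emph{threshold} $t^*\in\mathbb R_+\cup\{\pm\infty\}$ if it equals $0$ before $t^*$ and $1$ after $t^*$. Like KN, we identify such a $\sigma$ with $t^*$ and disregard its value at that one instant.

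\subsubsection{Characterization}

Under a threshold $t^*$, the last expression for $h$ in \eqref{eq:h} depends only on $l=t^*-t$. For $l\ne K$ it equals
\begin{equation}\label{eq:g}
g(l)=
\begin{cases}
\lambda/(e^{\lambda K}-1) & \text{if } l<0,\\
\lambda/(e^{\eta\lambda l+\lambda(K-l)}-1) & \text{if } 0\le l<K,\\
\eta\lambda/(e^{\eta\lambda K}-1) & \text{if } l\ge K.
\end{cases}
\end{equation}
Hence $\beta_\sigma$ becomes
\begin{equation}\label{eq:betaE}
\beta^E(t,t^*)=1-\exp\Bigl(-\int_0^t g(t^*-r)\,dr\Bigr).
\end{equation}
This is KN's formula: their winning probability is $W(s,l)=1-S(t+K-s)/S(t)$, and $g(l)=-W_1(0,l)/W(0,l)$, where the subscript denotes the derivative in $s$.

Let $t^{\max}=\infty$ if $\eta>0$, and $t^{\max}=K$ if $\eta=0$. The formula is defined for $t^*\in[0,t^{\max})$ and for $t^*=\pm\infty$. When $\eta=0$ and $t^*=+\infty$, we read the last line of \eqref{eq:g} as its limit $1/K$. When $\eta=0$ and $K\le t^*<\infty$, the integral diverges at $l=K$, so these thresholds are excluded.

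\begin{thm}[KN, Theorem 4]\label{thm:main}
For every $\eta\in[0,1]$, exactly one pair $(\beta,t^*)$ satisfies the following conditions.
\begin{enumerate}[(i)]
\item The threshold $t^*$ is (a) $-\infty$ if $\lambda y>c$, (b) $+\infty$ if $\lambda(K+y)\le c$, and (c) otherwise, a solution $t\in\mathbb R_+$ of $\lambda(M(t;\beta)+y)=c$.
\item $\beta=\beta^E(\cdot,t^*)$.
\end{enumerate}
In case (c), the equation has only one solution $t$. The pair is an equilibrium, and if $\eta>0$, it is the only equilibrium.
\end{thm}

We denote this threshold by $t^E$, or by $t^E(y)$ when the block reward varies. Given Theorem~\ref{thm:users}, the only remaining issue is that the bids in condition (i) themselves depend on the threshold. The next lemma resolves it.

\begin{lem}\label{lem:M}
The function $M^*(t^*)=M\bigl(t^*;\beta^E(\cdot,t^*)\bigr)$ is a continuous increasing bijection from $[0,t^{\max})$ onto $[0,K)$.
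\end{lem}

The reason is that a user who arrives $u$ units of time before the threshold bids $1-\exp(-\int_u^{t^*}g)$. This increases with $t^*$ simply because $g$ is positive.

\begin{remark}\label{rem:gap}
KN instead hold the arrival time fixed and invoke their Theorem~5, which asserts that $\beta^E(t,t^*)$ is nondecreasing in $t^*$. This fails for $0<\eta<1$. At $l=K$, the function $g$ drops to $\eta$ times its left limit, so $\beta^E(t,K)>\beta^E(t,2K)$ for all small $t>0$. Lemma~\ref{lem:M} shows that the conclusion they need is nevertheless true.
\end{remark}

\begin{remark}
For $\eta=0$, KN select the limit of the unique equilibria as $\eta\downarrow0$. This limit is the pair in Theorem~\ref{thm:main}. Indeed, $g$ converges at $\pm\infty$ and locally uniformly on $[0,K)$, and it does not depend on $\eta$ for $l<0$. Thus $M^*$ converges pointwise on $[0,K)$. Strict monotonicity makes the solutions of $M^*(t^*)=c/\lambda-y$ converge, and the bids converge by \eqref{eq:betaE}.
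\end{remark}

\subsection{Welfare}

Let $\eta<1$, and let the clock restart at each block. The time since the last block is then the age of a renewal process. If cycles have survival function $S$ and finite mean, the stationary density of the age is $\psi(t)=S(t)/\int_0^\infty S$ \citep[Chapter~V]{Asmussen}.

Under increasing bids, a user arriving at $t$ is served with probability $D(t)/S(t)$, while the flow cost of mining is $c\,a(t)/\lambda$. Social welfare under threshold $t^*$ is therefore
\begin{equation}\label{eq:SW}
SW(t^*)=\int_0^\infty\Bigl(\frac{D(t)}{S(t)}-\frac{c\,a(t)}{\lambda}\Bigr)\psi(t)\,dt,
\end{equation}
with $SW=0$ if nobody ever mines. For $\eta=0$ this is KN's criterion.\footnote{Their Proposition~9 prints the density on $[0,t^*)$ as $\lambda t^*/(1+\lambda t^*)$. Their welfare calculation uses the correct value, $\lambda/(1+\lambda t^*)$.} The thresholds $-\infty$ and $0$ give the same welfare, so we consider $t^*\in[0,\infty]$. Define
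\[
I(t)=\int_0^t e^{-\eta\lambda s}\,ds,
\qquad
G(t)=e^{-\lambda(K-t)}I(t),
\]
and assume throughout this subsection that $0<c<\lambda I(K)$. For $\eta=0$ we have $I(t)=t$, so the upper bound is KN's assumption $c<\lambda K$. The lower bound is implicit in their result, since $c=0$ makes both the efficient and the fee-only thresholds zero.

\begin{prop}\label{prop:SW}
$SW$ has a unique maximizer $t^O$. It lies in $(0,K)$ and is the unique solution of $G(t^O)=c/\lambda$.
\end{prop}

The planner thus compares the cost of a block, $c/\lambda$, with $G$, whereas miners compare it with $M^*+y$.

\begin{lem}\label{lem:zero}
$M^*(t^*)<G(t^*)$ for every $t^*\in(0,K)$.
\end{lem}

The argument is easiest to see when $\eta=0$. A user who arrives before $t^*$ and bids zero loses with probability $e^{-\lambda(K-t^*)}$. No bid can save her more than this amount, so she pays less. There is a mass $t^*$ of such users, and $G(t^*)=t^*e^{-\lambda(K-t^*)}$.\footnote{KN's Lemma~9 is printed with the opposite inequality. The direction stated here is the one that their discussion and their Theorem~7 use.}

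\begin{thm}[KN, Theorem 7, for $\eta=0$]\label{thm:reward}
Let $\eta\in[0,1)$ and $0<c<\lambda I(K)$, and put $y^O=G(t^O)-M^*(t^O)$.
\begin{enumerate}[(i)]
\item Without a block reward, miners start too late: $t^O<t^E(0)$.
\item We have $y^O>0$, and $t^E(y)=t^O$ if and only if $y=y^O$.
\end{enumerate}
\end{thm}

\section{Conclusion}

The equilibrium of KN's market follows from one envelope argument and one change of variable, and the sign of the efficient block reward follows from one deviation. None of these steps uses monotonicity of the bidding rate $g$. The first step does rely on users caring only about the next block, since this is what makes rescaled payoffs linear in $S(t)$. We leave open whether a similar argument applies to KN's extension with patient users.

\appendix
\part*{Appendix}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:users}}

\begin{proof}
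Write $q=1-\beta$. Under either hypothesis, $D$ is positive and Lipschitz. By \eqref{eq:h}, $\beta=\beta_\sigma$ if and only if $q$ is positive and locally Lipschitz, $q(0)=1$, and
\begin{equation}\label{eq:ode}
q'(t)D(t)=q(t)S'(t+K)\quad\text{for almost every } t.
\end{equation}

\textbf{(i)} Let $\beta=\beta_\sigma$. The function $h$ is locally bounded. It is also bounded away from zero, because $a$ is so on $[K,\infty)$ and $\int_t^{t+K}a\le\lambda K$. Hence $\beta$ is a continuous increasing bijection onto $[0,1)$, and $\bar t(\beta(r))=r+K$.

Bids of $1$ or more earn at most zero. Any other bid is $\beta(r)$ for some $r$, and it earns the time-$t$ user $[f(r)]^+/S(t)$, where $f(r)=q(r)\bigl(S(t)-S(r+K)\bigr)$. The function $f$ is locally Lipschitz, and \eqref{eq:ode} gives, almost everywhere,
\[
f'(r)=q'(r)\bigl(S(t)-S(r+K)-D(r)\bigr)=q'(r)\bigl(S(t)-S(r)\bigr).
\]
Since $q$ and $S$ are nonincreasing, this is nonnegative for $r<t$ and nonpositive for $r>t$. So $r=t$ is optimal.

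\textbf{(ii)} Let $\eta>0$, so that $S$ is strictly decreasing. Let $\beta$ satisfy user optimality, and let $V(t)=S(t)q(t)\pi(t,\beta(t))$ be the rescaled payoff.

\emph{Payoffs are positive.} Put $T=\sup_{b<1}\bar t(b)$. Every user arriving before $T$ can earn a positive payoff, and therefore bids less than $1$. If $T$ were finite, we would have $L(T,b)\ge K$ for all $b<1$. Letting $b\uparrow1$ would give $L(T,1)\ge K$, a contradiction. Thus $V>0$ and $0<q\le1$, and we may drop the positive part in $\pi$:
\begin{equation}\label{eq:V}
V(t)=\max_{b\in[0,1]}\,(1-b)\bigl(S(t)-S(\bar t(b))\bigr),
\quad\text{attained at } b=\beta(t).
\end{equation}

\emph{Incentive inequalities.} The users arriving at $s$ and $t$ can copy each other's bids, so \eqref{eq:V} gives
\begin{equation}\label{eq:ic}
q(s)\bigl(S(t)-S(s)\bigr)\le V(t)-V(s)\le q(t)\bigl(S(t)-S(s)\bigr).
\end{equation}
Hence $V$ is Lipschitz and $\beta$ is nondecreasing.

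\emph{The value of $V$.} All users in $[t,t+K]$ bid at least $\beta(t)$, so $\bar t(\beta(t))\le t+K$ and $V(t)\le q(t)D(t)$. If $\beta(t)<b<1$, no user in $[0,t]$ bids $b$ or more, so $\bar t(b)\ge t+K$ and $V(t)\ge(1-b)D(t)$. Letting $b\downarrow\beta(t)$ yields $V=qD$. A zero bid gives $V(0)\ge D(0)$, so $q(0)=1$.

\emph{Conclusion.} The function $q=V/D$ is locally Lipschitz. Dividing \eqref{eq:ic} by $t-s$ and letting $s\to t$ shows that $V'=qS'$ almost everywhere. Substituting $V=qD$ gives \eqref{eq:ode}, so $\beta=\beta_\sigma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:M}}

\begin{proof}
Substituting $s=t^*-u$ in \eqref{eq:M} and using \eqref{eq:betaE}, we obtain
\[
M^*(t^*)=\int_0^K\Bigl[1-\exp\Bigl(-\int_u^{t^*}g(l)\,dl\Bigr)\Bigr]^+du.
\]
For each $u\in(0,K)$, the integrand lies in $[0,1)$ and is continuous in $t^*$. It vanishes for $t^*\le u$ and is strictly increasing thereafter. It tends to $1$ as $t^*\uparrow t^{\max}$, because $g$ is a positive constant on $[K,\infty)$ if $\eta>0$, and $g(l)\sim1/(K-l)$ as $l\uparrow K$ if $\eta=0$. The claim follows by bounded convergence.
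\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\beta$ be any continuous increasing bijection from $\mathbb R_+$ onto $[0,1)$. Then $M(t;\beta)=\int_0^K\beta([t-u]^+)\,du$ increases continuously and strictly from $0$ toward $K$. Hence the equation in case (c) has exactly one solution, and miner optimality holds if and only if $\sigma$ has the threshold specified in (i).

By Theorem~\ref{thm:users}(i), $\beta^E(\cdot,t^*)$ is such a bijection and satisfies user optimality. The one case not covered is $\eta=0$, $t^*=+\infty$. There $\beta^E=1-e^{-t/K}$ is again such a bijection, and every bid is optimal because no block arrives. Thus (i) and (ii) imply equilibrium.

Conversely, if $\eta>0$, any equilibrium has $\beta=\beta_\sigma$ by Theorem~\ref{thm:users}(ii). The first paragraph then gives (i), and $\beta_\sigma=\beta^E(\cdot,t^*)$ gives (ii).

Finally, in cases (a) and (b) the conditions specify the pair outright. In case (c) they reduce to $M^*(t^*)=c/\lambda-y\in[0,K)$, which has exactly one solution by Lemma~\ref{lem:M}.
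\end{proof}

\subsection{Proof of Proposition~\ref{prop:SW}}

\begin{proof}
Since $\int_0^\infty D=\int_0^KS$ and $\int_0^\infty aS=1$, definition \eqref{eq:SW} becomes
\[
SW(t^*)=\frac{\int_0^KS-c/\lambda}{\int_0^\infty S}.
\]
This also gives the value $0$ when nobody ever mines. For $t^*\in[K,\infty]$, the numerator is the positive constant $I(K)-c/\lambda$ and the denominator is strictly increasing, so $SW$ is strictly decreasing.

For $t^*\in[0,K]$, put $x=S(t^*)=e^{-\eta\lambda t^*}$ and $z=S(K)=xe^{-\lambda(K-t^*)}$. Then $\int_0^\infty S=I(t^*)+x/\lambda$ and $\int_K^\infty S=z/\lambda$, so
\[
SW(t^*)=1-\frac{z+c}{\lambda I(t^*)+x}.
\]
The numerator and denominator of this fraction have derivatives $(1-\eta)\lambda z$ and $(1-\eta)\lambda x$. Hence $SW'$ has the sign of
\[
x(z+c)-z\bigl(\lambda I(t^*)+x\bigr)=\lambda x\bigl(c/\lambda-G(t^*)\bigr).
\]
On $[0,K]$, the function $G$ increases continuously and strictly from $0$ to $I(K)>c/\lambda$. Thus $SW$ rises until $G=c/\lambda$ and falls afterward.
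\end{proof}

\subsection{Proof of Lemma~\ref{lem:zero}}

\begin{proof}
Let $\beta=\beta^E(\cdot,t^*)$ and $t\le t^*$. The time-$t$ user earns less than $1-\beta(t)$, since she may lose. By Theorem~\ref{thm:users}(i), she earns at least $1-S(K)/S(t)$, the payoff from a zero bid. Therefore
\[
\beta(t)<\frac{S(K)}{S(t)}=e^{-\lambda(K-t^*)}e^{-\eta\lambda(t^*-t)}.
\]
Integrating over $[0,t^*]$ gives $M^*(t^*)<G(t^*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reward}}

\begin{proof}
By Proposition~\ref{prop:SW} and Lemma~\ref{lem:zero}, $y^O=c/\lambda-M^*(t^O)>0$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:M}, $t^E(y)=t^O$ if and only if $M^*(t^O)=c/\lambda-y$, that is, $y=y^O$. Finally, $0<c<\lambda K$ places $y=0$ in case (c), so $M^*(t^E(0))=c/\lambda>M^*(t^O)$. Since $M^*$ is increasing, $t^E(0)>t^O$.
\end{proof}

\end{document}
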